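\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\spec}{\mathrm{spec}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Joint Asymptotics of Linear and Spectral
Estimators in Mixed Generalized Linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a mixed generalized linear model, every response is produced by one of
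several unknown signals, and the label is hidden. For Gaussian covariates and a
sample size proportional to the dimension, Zhang, Mondelli and Venkataramanan
determined the limiting joint distribution of the signals, a linear estimator
and the spectral estimators. Their proof uses free probability and approximate
message passing. We give a short proof that uses neither. Rotational invariance
reduces the theorem to finitely many inner products, and a Schur complement
expresses these through one resolvent. The two facts needed about this resolvent
are proved directly. Apart from textbook material, the only results we quote are
Gordon's comparison inequality and the Hanson--Wright inequality. The proof
covers any fixed number of signals and does not need Lipschitz preprocessing.
\end{abstract}

\noindent\textbf{Keywords.} Mixed regression, spectral estimator, rotational
invariance, Gaussian comparison, Schur complement.

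\smallskip
\noindent\textbf{MSC codes.} 62E20, 62J12, 60B20.

\section{Introduction}

We study the estimation of signals $x_1^*,\dots,x_\ell^*\in\R^d$ in the
\emph{mixed} generalized linear model (GLM)
\begin{equation}\label{eq:model}
 y_i=q\bigl(\langle a_i,x^*_{\upsilon_i}\rangle,\varepsilon_i\bigr),
 \qquad i\in[n]=\{1,\dots,n\}.
\end{equation}
The covariates $a_i$ and the responses $y_i$ are observed. The labels
$\upsilon_i\in[\ell]$ and the noise variables $\varepsilon_i$ are not. Mixed
linear regression and mixed phase retrieval correspond to particular links $q$.
Iterative algorithms for such problems need an informative starting point
\cite{YCS}, which is commonly obtained from
\begin{equation}\label{eq:estimators}
 \hat x^{\lin}=\frac1n\sum_{i=1}^n\cL(y_i)a_i
 \qquad\text{or}\qquad
 D=\frac1n\sum_{i=1}^n\cT(y_i)a_ia_i^\top ,
\end{equation}
for preprocessing functions $\cL,\cT:\R\to\R$. The vector $\hat x^{\lin}$ is the
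linear estimator, and the leading eigenvectors of $D$ are the spectral
estimators.

The master theorem of Zhang, Mondelli and Venkataramanan
\cite[Theorem~3.1]{ZMV} concerns $\ell=2$ and $n/d\to\delta\in(0,\infty)$. It
says that, above a threshold, the entries of a signal and of its two estimators
have an explicit Gaussian joint limit. The overlaps, the optimal preprocessing
functions and the optimal combination of estimators in \cite{ZMV} are all
derived from it.

The proof in \cite{ZMV} has two stages. The first locates the outliers of $D$ by
combining the analysis of the non-mixed model \cite{LL,MM} with a theorem on
outliers of free additive convolutions \cite{BBCF}. The second constructs an
approximate message passing (AMP) iteration, derives its state evolution from
\cite{JM}, finds the fixed point of that recursion, and shows that the iterates
approach an eigenvector. Yet the theorem itself describes only a few vectors in
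an isotropic model. This suggests a question:
\begin{center}
\emph{Can the joint distribution be computed directly from the eigenvector
equation?}
\end{center}

\subsection{Main contributions}

We show that it can.
\begin{itemize}
\item We prove the master theorem in full (Theorem~\ref{thm:main}), with almost
sure convergence and with weights $\cT(y_i)$ of either sign. No step uses AMP,
free probability, an earlier analysis of spectral estimators, or a limit theorem
from random matrix theory.
\item The same argument treats any fixed $\ell$, an extension sketched in
\cite[Section~6]{ZMV}. It describes all the spectral estimators above threshold
simultaneously, and it allows $\cL$ and $\cT$ to be merely measurable.
\end{itemize}

\paragraph{Proof techniques.}
The signals and the estimators have a rotationally invariant joint law. Their
entries are therefore asymptotically Gaussian as soon as their Gram matrix
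converges. To compute this matrix, we split $\R^d$ into the span of the signals
and its orthogonal complement, and eliminate the second component from the
eigenvector equation. What remains involves the resolvent of a weighted Wishart
matrix whose weights are independent of its Gaussian factor. Gordon's inequality
and the completion of a square show that this resolvent is bounded. Deleting one
row gives the diagonal terms of the relevant bilinear forms, and flipping the
signs of the rows disposes of the other terms. The resulting estimate yields the
eigenvalues, the overlaps, and the correlation between the linear and spectral
estimators.

\subsection{Related work}

Sharp asymptotics for spectral estimators with $\ell=1$ are due to Lu and Li
\cite{LL}, and to Mondelli and Montanari \cite{MM} for weights of either sign.
Our block decomposition comes from these papers; for spiked covariance matrices
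it appears in Paul \cite{Paul}. Mondelli, Thrampoulidis and Venkataramanan
\cite{MTV} obtained the joint law with the linear estimator for $\ell=1$ by AMP.
They also noted \cite[Remark~3.1]{MTV} that rotational invariance suffices when
only one estimator is considered. We apply that idea to all the estimators at
once, which requires computing their mutual inner products by other means.

The closest alternative to \cite{ZMV} is the work of Kova\v{c}evi\'c, Zhang and
Mondelli \cite{KZM}. They reduce the eigenvalues and overlaps in multi-index
models to a problem of fixed dimension, without AMP, but do not obtain the joint
law with the linear estimator. Krzakala, Mergny and Piccolo \cite{KMP} use a
Schur complement for matrix-valued weights, and control the edge by comparison
with a free operator. P\'ech\'e \cite{Peche} locates outliers for positive
weights through a Schur complement, using the no-outlier theorem of Bai and
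Silverstein \cite{BS} and the anisotropic local law of Knowles and Yin
\cite{KY}. Our Section~\ref{sec:outliers} follows the same pattern, with the
short Lemmas~\ref{lem:edge} and~\ref{lem:resolvent} taking the place of those
theorems.

Bounding extreme eigenvalues by Gaussian comparison goes back to Gordon
\cite{G85}. Du, Hu and Lepsveridze \cite{DHL} combine such a bound with a
finite-dimensional outlier equation in two-view models, and Vilucchio et al.\
\cite{VDRGK} analyze spectral estimators in GLMs by combining Gaussian
comparison with AMP. The geometric step in Lemma~\ref{lem:edge} is a form of
Gordon's escape argument \cite{G88}, and is close to the Wasserstein bound on
projections of Gaussian data of Montanari and Zhou \cite{MZ}. The row deletion
in Lemma~\ref{lem:resolvent} is the classical one of Silverstein and Bai
\cite{SB}, and symmetrization by random signs is standard. We claim none of
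these devices as new. Our contribution is to arrange them into a short and
complete proof of the joint limit.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for
the Frobenius norm. A symmetric matrix $M$ has eigenvalues
$\lambda_1(M)\ge\lambda_2(M)\ge\cdots$ and unit eigenvectors
$v_1(M),v_2(M),\dots$. Limits are taken as $d\to\infty$. For random quantities,
limits and the symbols $O(\cdot)$ and $o(\cdot)$ are meant almost surely, and
\emph{eventually} means almost surely for all large $d$.

\paragraph{Model.}
Fix $\ell\ge1$ and a measurable link $q$. In \eqref{eq:model}, the signals,
labels, noise and covariates are mutually independent, and satisfy the
following.
\begin{itemize}
\item[(A1)] The signals are i.i.d.\ uniform on the unit sphere
$\mathbb S^{d-1}$.
\item[(A2)] The labels are i.i.d.\ with $\Prob(\upsilon_i=j)=\alpha_j$, where
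$\alpha_1>\dots>\alpha_\ell>0$.
\item[(A3)] The noise variables are i.i.d.\ with a fixed law $P_\varepsilon$.
\item[(A4)] The rows $a_i^\top$ of $A\in\R^{n\times d}$ are i.i.d.\
$\cN(0,I_d)$.
\item[(A5)] The sample size $n=n(d)$ satisfies $n/d\to\delta\in(0,\infty)$.
\end{itemize}
Put $\alpha=(\alpha_1,\dots,\alpha_\ell)^\top$. The responses are i.i.d.\ copies
of $Y=q(G,\varepsilon)$, where
$(G,\varepsilon)\sim\cN(0,1)\otimes P_\varepsilon$.

\paragraph{Linear estimator.}
For the vector $\hat x^{\lin}$ in \eqref{eq:estimators} we assume:
\begin{itemize}
\item[(A6)] $\cL$ is measurable, $\E|G\cL(Y)|<\infty$, and
$\sigma^2:=\E[\cL(Y)^2]\in(0,\infty]$.
\end{itemize}

\paragraph{Spectral estimator.}
Let $Z=\cT(Y)$, $z_i=\cT(y_i)$ and $T=\diag(z_1,\dots,z_n)$, so that
$D=A^\top TA/n$. We assume:
\begin{itemize}
\item[(A7)] $\cT$ is measurable, $Z$ is bounded, and
$\tau:=\sup\operatorname{supp}(Z)>0$.
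\end{itemize}

\paragraph{Almost sure limits.}
An almost sure statement refers to a joint realization of the models in all
dimensions, which \cite{ZMV} leaves implicit. We allow any realization that
obeys the strong law
\begin{equation}\label{eq:slln}
 \sigma_d^2:=\frac1n\sum_{i=1}^n\cL(y_i)^2\longrightarrow\sigma^2 .
\end{equation}
This holds whenever the responses are the first $n$ terms of one i.i.d.\
sequence. It holds in every realization if $\E[\cL(Y)^8]<\infty$. Nothing is
lost by this convention, because the conclusion of \cite[Theorem~3.1]{ZMV}
implies \eqref{eq:slln}; see Remark~\ref{rem:slln}.

\section{Main results}\label{sec:results}

We first recall the quantities introduced in \cite{ZMV}. For $\lambda>\tau$ and
$\Delta>0$, let
\[
 F_\lambda=\frac{Z}{\lambda-Z},\qquad
 \phi(\lambda)=\lambda\,\E[F_\lambda G^2],\qquad
 \psi(\lambda;\Delta)=\lambda\Bigl(\frac1\Delta+\E[F_\lambda]\Bigr).
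\]
Differentiation gives
\begin{equation}\label{eq:deriv}
 \partial_\lambda(\lambda F_\lambda)=-F_\lambda^2,\qquad
 \partial_\lambda\psi(\lambda;\Delta)=\frac1\Delta-\E[F_\lambda^2].
\end{equation}
Hence $\phi$ is strictly decreasing, while $\psi(\cdot;\Delta)$ is strictly
convex and tends to infinity. Let $\bar\lambda(\Delta)$ be the minimizer of
$\psi(\cdot;\Delta)$, with $\bar\lambda(\Delta)=\tau$ if this function increases
throughout. Set
$\zeta(\lambda;\Delta)=\psi(\max\{\lambda,\bar\lambda(\Delta)\};\Delta)$.
The equation $\zeta(\lambda;\alpha_k\delta)=\phi(\lambda)$ has at most one
solution, which we call $\lambda_k^*$. The signals above threshold are indexed
by
\[
 \cK=\{k\in[\ell]:\ \lambda_k^*\text{ exists and }
 \lambda_k^*>\bar\lambda(\delta)\}.
\]
By \eqref{eq:deriv}, $\bar\lambda(\alpha_k\delta)\le\bar\lambda(\delta)$. For
$k\in\cK$, the defining equation is therefore
$\psi(\lambda_k^*;\alpha_k\delta)=\phi(\lambda_k^*)$, that is,
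\begin{equation}\label{eq:star}
 \alpha_k\,\E\bigl[F_{\lambda_k^*}(G^2-1)\bigr]=\frac1\delta .
\end{equation}
For $j\in[\ell]$ and $k\in\cK$, with the convention $1/\infty=0$, define
\begin{gather*}
 n^{\lin}=\Bigl(\|\alpha\|^2\,\E[G\cL(Y)]^2+\frac{\sigma^2}{\delta}\Bigr)^{1/2},
 \qquad
 \rho_j^{\lin}=\frac{\alpha_j\E[G\cL(Y)]}{n^{\lin}},\\
 \rho_k^{\spec}=\Biggl(\frac{\frac1\delta-\E[F_{\lambda_k^*}^2]}
 {\frac1\delta+\alpha_k\E[F_{\lambda_k^*}^2(G^2-1)]}\Biggr)^{1/2}.
\end{gather*}

\begin{theorem}[Joint distribution]\label{thm:main}
In the setting of Section~\ref{sec:prelim}, let $\bar x_j^*=\sqrt d\,x_j^*$,
$x^{\lin}=\sqrt d\,\hat x^{\lin}/\|\hat x^{\lin}\|$ and
$x_k^{\spec}=\pm\sqrt d\,v_k(D)$, with the sign for which
$\langle x_k^{\spec},x_k^*\rangle\ge0$. Almost surely, for every continuous
$\Psi:\R^{\ell+1+|\cK|}\to\R$ of at most quadratic growth,
\begin{multline}\label{eq:main}
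 \frac1d\sum_{i=1}^d
 \Psi\bigl((\bar x^*_{j,i})_{j\in[\ell]},\,x_i^{\lin},\,
 (x^{\spec}_{k,i})_{k\in\cK}\bigr)\\
 \longrightarrow
 \E\,\Psi\Bigl((X_j)_{j\in[\ell]},\
 \sum_{j=1}^\ell\rho_j^{\lin}X_j+W^{\lin},\
 (\rho_k^{\spec}X_k+W_k^{\spec})_{k\in\cK}\Bigr).
\end{multline}
The $X_j$ are i.i.d.\ $\cN(0,1)$. The vector
$(W^{\lin},(W_k^{\spec})_{k\in\cK})$ is centered Gaussian and independent of
them, with $\E[W_k^{\spec}W_{k'}^{\spec}]=0$ for $k\ne k'$ and
\begin{gather*}
 \E[(W^{\lin})^2]=1-\sum_{j=1}^\ell(\rho_j^{\lin})^2,\qquad
 \E[(W_k^{\spec})^2]=1-(\rho_k^{\spec})^2,\\
 \E[W^{\lin}W_k^{\spec}]=\frac{\alpha_k\rho_k^{\spec}}{n^{\lin}}\,
 \E\bigl[G\cL(Y)F_{\lambda_k^*}\bigr].
\end{gather*}
\end{theorem}

Section~\ref{sec:outline} sets up the proof, and Appendices~\ref{app:eig}
and~\ref{app:joint} complete it.

\begin{remark}[The two-component theorem]
Take $\ell=2$. The assumptions of \cite{ZMV} imply (A1)--(A7); in particular,
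their condition $\E[G\cL(Y)]\ne0$ gives $\sigma>0$. Their threshold condition
for the $k$th signal is $k\in\cK$. A pseudo-Lipschitz function of order two is
continuous and grows at most quadratically. Letting $\Psi$ depend only on
$(\bar x^*_{k,i},x_i^{\lin},x^{\spec}_{k,i})$, for $k=1$ and $k=2$, thus gives
the two assertions of \cite[Theorem~3.1]{ZMV}.
\end{remark}

\begin{remark}[The strong law is necessary]\label{rem:slln}
Equation \eqref{eq:linear} below holds in every joint realization. It says that
$\langle x^{\lin},\bar x_1^*\rangle/d$ is within $o(1)$ of the formula for
$\rho_1^{\lin}$ with $\sigma_d$ in place of $\sigma$. If $\E[G\cL(Y)]\ne0$, this
formula is continuous and strictly monotone in $\sigma\in[0,\infty]$. So the
conclusion $\langle x^{\lin},\bar x_1^*\rangle/d\to\rho_1^{\lin}$ forces
\eqref{eq:slln}. Convergence in probability in \eqref{eq:main} does not depend
on the realization, and hence always holds.
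\end{remark}

\section{Proof outline}\label{sec:outline}

\paragraph{Block decomposition.}
Let $X^*=[x_1^*,\dots,x_\ell^*]$ and $p=d-\ell$. For $j\ne k$, the moments
$\E\langle x_j^*,x_k^*\rangle^4=3/(d(d+2))$ are summable, so
$X^{*\top}X^*\to I_\ell$. Complete the columns of $X^*(X^{*\top}X^*)^{-1/2}$ to
an orthonormal basis of $\R^d$ that depends only on $X^*$. In this basis,
\[
 x_j^*=(c_j,0),\qquad A=[H\ \ B],\qquad
 H\in\R^{n\times\ell},\quad B\in\R^{n\times p},
\]
where $c_j=(X^{*\top}X^*)^{1/2}e_j$ is a unit vector and $c_j\to e_j$. Denote
the rows of $H$ and $B$ by $h_i^\top$ and $b_i^\top$. The matrix $[H\ B]$ is
standard Gaussian and independent of $(X^*,\upsilon,\varepsilon)$, and
$y_i=q(\langle h_i,c_{\upsilon_i}\rangle,\varepsilon_i)$. Thus $B$ is
independent of the $\sigma$-field $\cG$ generated by
$(X^*,H,\upsilon,\varepsilon)$, while $y$ is $\cG$-measurable.

Put $L=\cL(y)/\sigma_d$, with $L=0$ if $\sigma_d=0$. Eventually $\|L\|^2=n$, and
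\begin{equation}\label{eq:blocks}
 \frac{\hat x^{\lin}}{\sigma_d}
 =\frac1n\begin{pmatrix}H^\top L\\ B^\top L\end{pmatrix},
 \qquad
 D=\frac1n\begin{pmatrix}H^\top TH&H^\top TB\\
 B^\top TH&B^\top TB\end{pmatrix}.
\end{equation}

\paragraph{Eigenvalues via a Schur complement.}
Define
\[
 P=\frac1nB^\top TB,\qquad R(\theta)=(\theta I_p-P)^{-1},\qquad
 K(\theta)=\frac1nBR(\theta)B^\top,
\]
where the inverse of a singular matrix is read as $0$, and
\begin{equation}\label{eq:Sr}
 S_d(\theta)=\theta I_\ell-\frac1nH^\top\bigl(T+TK(\theta)T\bigr)H,\qquad
 r_d(\theta)=\frac1nH^\top\bigl(I_n+TK(\theta)\bigr)L .
\end{equation}
For $\theta>\lambda_1(P)$, the matrix $S_d(\theta)$ is the Schur complement of
the positive definite block $\theta I_p-P$ in $\theta I_d-D$. By Sylvester's law
of inertia,
\begin{equation}\label{eq:inertia}
 \#\{\text{eigenvalues of $D$ above }\theta\}
 =\#\{\text{negative eigenvalues of }S_d(\theta)\}.
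\end{equation}
Since $R'=-R^2$, we also have
$S_d'=I_\ell+n^{-2}H^\top TBR^2B^\top TH\succeq I_\ell$.

Let $v=(\xi,w)\in\R^\ell\times\R^p$ be a unit eigenvector of $D$ with eigenvalue
$\theta>\lambda_1(P)$. The second block row of $Dv=\theta v$ gives
$w=R(\theta)B^\top TH\xi/n$. Substituting this into the first block row, into
$\|v\|^2=1$, and into the inner product with $\hat x^{\lin}$, we obtain
\begin{equation}\label{eq:three}
 S_d(\theta)\xi=0,\qquad
 \xi^\top S_d'(\theta)\xi=1,\qquad
 \langle v,\hat x^{\lin}\rangle/\sigma_d=\xi^\top r_d(\theta).
\end{equation}
So only bilinear forms of $K(\theta)$ are needed. Appendix~\ref{app:eig} shows
that, in these forms, $K(\theta)$ may be replaced by $(\lambda I_n-T)^{-1}$,
where $\lambda>\bar\lambda(\delta)$ solves $\psi(\lambda;\delta)=\theta$. The
expressions in \eqref{eq:Sr} then become sample averages.

\paragraph{Joint distribution via rotational invariance.}
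Passing to the limit in \eqref{eq:three} gives the inner products among the
signals and the estimators. Appendix~\ref{app:joint} does this, and shows that
these inner products determine the limiting empirical distribution.

\section{Discussion}

\paragraph{Other signals.}
Before the last step, (A1) is used only through $X^{*\top}X^*\to I_\ell$. The
limits of the inner products therefore hold for any asymptotically orthogonal
unit signals that are independent of the covariates, labels and noise. For the
spectral overlaps, compare \cite{KZM}.

\paragraph{Scope of the method.}
Like the theorem it reproves, our argument concerns eigenvectors above
threshold; see \cite{KZM} for the remaining ones. It relies on an isotropic
Gaussian design. AMP remains useful for other designs, such as the correlated
covariates studied in \cite{ZJVM}.

\appendix

\paragraph{Organization of the appendices.}
Appendix~\ref{app:eig} finds the limits of $S_d$, $r_d$ and the outliers of $D$.
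Appendix~\ref{app:joint} deduces Theorem~\ref{thm:main}.
Appendix~\ref{app:aux} states the two quoted inequalities and proves the laws of
large numbers that we use.

\section{Eigenvalues via a Schur complement}\label{app:eig}

Abbreviate $\psi=\psi(\cdot;\delta)$ and $\bar\lambda=\bar\lambda(\delta)$, and
let $\theta_0=\inf_{\lambda>\tau}\psi(\lambda)$. The function $\psi$ decreases
on $(\tau,\bar\lambda]$, and maps $(\bar\lambda,\infty)$ onto
$(\theta_0,\infty)$ with positive derivative. Let $\lambda(\theta)$ be the
inverse of this increasing branch.

\begin{theorem}[Eigenvalues]\label{thm:eig}
For $k\in\cK$, the eigenvalue $\lambda_k(D)$ is eventually simple and converges
to $\theta_k:=\psi(\lambda_k^*)>\theta_0$.
\end{theorem}

The proof is at the end of Section~\ref{sec:outliers}.

\subsection{Right edge of the bulk}

Only an upper bound on $\lambda_1(P)$ is needed.

\begin{lemma}\label{lem:edge}
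Let $t\in\R^n$ be deterministic and $\lambda>\max\{0,t_1,\dots,t_n\}$. Let
$g\in\R^n$ and $g'\in\R^p$ be independent standard Gaussian vectors. Then, for
every $x\in\R$,
\[
 \Prob\Bigl(\lambda_1\bigl(B^\top\diag(t)B\bigr)\ge x\Bigr)
 \le2\,\Prob\Bigl(\lambda\|g'\|^2
 +\sum_{i=1}^n\frac{\lambda t_i}{\lambda-t_i}\,g_i^2\ge x\Bigr).
\]
\end{lemma}

\begin{proof}
For $M>0$, let $\mathcal C=\{s\in\R^n:\sum_it_is_i^2\ge x,\ \|s\|\le M\}$, and
let $\mathcal E_M$ be the event that $Bw\in\mathcal C$ for some unit vector $w$.
As $M\to\infty$, these events increase to the event on the left. It suffices to
bound $\Prob(\mathcal E_M)$, and we may assume $\mathcal C\ne\emptyset$.

Take an independent $\gamma\sim\cN(0,1)$. For
$(w,s)\in\mathbb S^{p-1}\times\mathcal C$ and $u\in\mathbb S^{n-1}$, consider
\[
 \mathsf X_{(w,s),u}=\langle u,Bw\rangle+\gamma,\qquad
 \mathsf Y_{(w,s),u}=\langle u,g\rangle+\langle w,g'\rangle .
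\]
The covariance of $\mathsf X$ minus that of $\mathsf Y$ is
$(1-\langle u,u'\rangle)(1-\langle w,w'\rangle)$. This is nonnegative, and
vanishes when $w=w'$. Subtract $\langle u,s\rangle$ from both processes,
maximize over $u$, and minimize over $(w,s)$. Gordon's inequality
(Lemma~\ref{lem:gordon}) gives the second bound in
\[
 \tfrac12\Prob(\mathcal E_M)
 \le\Prob\Bigl(\min_{w,s}\|Bw-s\|+\gamma\le0\Bigr)
 \le\Prob\Bigl(\min_{s\in\mathcal C}\|g-s\|-\|g'\|\le0\Bigr).
\]
On the last event, choose $s\in\mathcal C$ with $\|s-g\|\le\|g'\|$. Summing the
inequalities
\[
 \lambda(s_i-g_i)^2+\frac{\lambda t_i}{\lambda-t_i}g_i^2-t_is_i^2
 =\frac{\bigl((\lambda-t_i)s_i-\lambda g_i\bigr)^2}{\lambda-t_i}\ge0
\]
gives
$\lambda\|g'\|^2+\sum_i\frac{\lambda t_i}{\lambda-t_i}g_i^2
\ge\sum_it_is_i^2\ge x$.
\end{proof}

\begin{corollary}\label{cor:edge}
Let $P_0=P$, and $P_i=P-z_ib_ib_i^\top/n$ for $i\in[n]$. Then
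\[
 \limsup_{d\to\infty}\ \max_{0\le i\le n}\lambda_1(P_i)\le\theta_0,
 \qquad \|B\|=O(\sqrt n).
\]
\end{corollary}

\begin{proof}
Fix $\lambda>\tau$ and $\eta>0$. Conditionally on $\cG$, apply
Lemma~\ref{lem:edge} with $x=n(\psi(\lambda)+\eta)$, taking for $t$ the vector
$z$ with at most one entry replaced by $0$. The quadratic form on the right has
bounded coefficients. By \eqref{eq:avg0}, its conditional mean is
$n\psi(\lambda)+o(n)$, uniformly over these $n+1$ choices. By
Lemma~\ref{lem:hw}, eventually
\[
 \Prob\Bigl(\max_i\lambda_1(P_i)\ge\psi(\lambda)+\eta\Bigm|\cG\Bigr)
 \le4(n+1)e^{-c\log^2n}\le d^{-2}.
\]
Intersect the event on the left with the event that its conditional probability
is at most $d^{-2}$. The Borel--Cantelli lemma, applied to these intersections,
shows that eventually $\max_i\lambda_1(P_i)<\psi(\lambda)+\eta$. Now let
$\lambda$ and $\eta$ range over the rationals. The bound on $\|B\|$ follows in
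the same way, with $t_i=1$ and $\lambda=2$.
\end{proof}

\subsection{The resolvent to the right of the bulk}

\begin{lemma}\label{lem:resolvent}
Fix $\theta>\theta_0$. Let $u,u'\in\R^n$ be $\cG$-measurable, with
$\|u\|,\|u'\|=O(\sqrt n)$ and $\|u\|_\infty=O(n^{1/4})$. Then
\[
 \frac1nu^\top K(\theta)u'
 =\frac1n\sum_{i=1}^n\frac{u_iu_i'}{\lambda(\theta)-z_i}+o(1).
\]
\end{lemma}

\begin{proof}
Write $R=R(\theta)$, $K=K(\theta)$ and $R_i=(\theta I_p-P_i)^{-1}$. By
Corollary~\ref{cor:edge}, $R$ and all the $R_i$ are eventually positive
definite, and $\|P\|$, $\|R\|$, $\max_i\|R_i\|$ and $\|K\|$ are $O(1)$. In
particular, $\Lambda=\Lambda_d(\theta):=n/\tr R$ stays bounded away from $0$ and
$\infty$.

\emph{Off-diagonal terms.}
Let $\omega\in\{\pm1\}^n$ be uniform and independent of everything else, and put
$\Omega=\diag(\omega)$. Given $\cG$, the matrix $\Omega B$ has the same law as
$B$. Replacing $B$ by $\Omega B$ leaves $P$ unchanged and turns $K$ into
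$\Omega K\Omega$. If $M_{ij}=u_iK_{ij}u_j'$, this replacement turns $u^\top Ku'$
into $\omega^\top M\omega$, and preserves $\tr M$ and $\|M\|_F$. Hence
Lemma~\ref{lem:hw}, applied to $\omega$, shows that eventually
\begin{equation}\label{eq:offdiag}
 \Bigl|u^\top Ku'-\sum_iu_iu_i'K_{ii}\Bigr|
 \le\|M\|_F\log^2n
 \le\|u\|_\infty\|K\|\,\|u'\|\log^2n=o(n).
\end{equation}

\emph{Diagonal terms.}
Let $\kappa_i=b_i^\top R_ib_i/n$. The vector $b_i$ is independent of $R_i$, and
$\|R_i\|_F=O(\sqrt n)$. Also $|\tr R-\tr R_i|\le\|R\|+\|R_i\|$, because $R-R_i$
has rank at most one. Lemma~\ref{lem:hw} therefore gives
$\max_i|\kappa_i-1/\Lambda|\to0$. The identity $R=R_i+z_iR_ib_ib_i^\top R/n$
yields $K_{ii}=\kappa_i+z_i\kappa_iK_{ii}$, and so
\[
 (\Lambda-z_i)K_{ii}=1+o(1)\qquad\text{uniformly in }i.
\]
Since $0\le K_{ii}\le\|K\|$, the numbers $\Lambda-z_i$ are eventually positive
and bounded away from $0$, uniformly in $i$. As $\max_iz_i\to\tau$ by
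Lemma~\ref{lem:avg}, we obtain
\begin{equation}\label{eq:diag}
 \liminf_{d\to\infty}\Lambda>\tau,\qquad
 \max_i\Bigl|K_{ii}-\frac1{\Lambda-z_i}\Bigr|\to0 .
\end{equation}

\emph{Identification of $\Lambda$.}
Taking the trace of $\theta R=I_p+PR$ and dividing by $n$ gives
\[
 \frac\theta\Lambda=\frac pn+\frac1n\sum_iz_iK_{ii}
 =\frac1\delta+\frac1n\sum_i\frac{z_i}{\Lambda-z_i}+o(1).
\]
The empirical law of the $z_i$ converges to the law of $Z$. Hence every limit
point $\mu$ of $\Lambda_d(\theta)$ satisfies $\mu>\tau$ and $\psi(\mu)=\theta$.

To select the root, fix $\theta'\in(\theta_0,\theta)$. The same conclusion holds
at $\theta'$, and eventually $\Lambda_d(\theta')\le\Lambda_d(\theta)$. Passing
to a further subsequence, we find $\mu'\in(\tau,\mu]$ with
$\psi(\mu')=\theta'<\psi(\mu)$. Since $\psi$ decreases on $(\tau,\bar\lambda]$,
this forces $\mu>\bar\lambda$. Thus $\Lambda\to\lambda(\theta)$, and the lemma
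follows from \eqref{eq:offdiag} and \eqref{eq:diag}.
\end{proof}

\subsection{Outlier eigenvalues}\label{sec:outliers}

\begin{lemma}\label{lem:limits}
For $\theta>\theta_0$ and $\lambda=\lambda(\theta)$, let
\[
 S(\theta)=\lambda\Bigl(\frac1\delta I_\ell
 -\E[F_\lambda(G^2-1)]\diag(\alpha)\Bigr),\qquad
 r(\theta)=\frac{\E[G\cL(Y)(1+F_\lambda)]}{\sigma}\,\alpha .
\]
Almost surely, $S_d\to S$, $S_d'\to S'$ and $r_d\to r$, locally uniformly on
$(\theta_0,\infty)$.
\end{lemma}

\begin{proof}
Fix $\theta$. By \eqref{eq:avg2} and a Gaussian tail bound, $\|H\|=O(\sqrt n)$
and $\max_{i,j}|H_{ij}|=O(n^{1/4})$. We may thus apply
Lemma~\ref{lem:resolvent} with $u$ a column of $TH$, and with $u'$ either a
column of $TH$ or the vector $L$. This gives
\[
 S_d(\theta)=\theta I_\ell
 -\frac1n\sum_i\frac{\lambda z_i}{\lambda-z_i}h_ih_i^\top+o(1),\qquad
 r_d(\theta)=\frac1n\sum_i\Bigl(1+\frac{z_i}{\lambda-z_i}\Bigr)L_ih_i+o(1).
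\]
By Lemma~\ref{lem:avg}, \eqref{eq:slln} and the identity
$\theta=\lambda/\delta+\lambda\E[F_\lambda]$, the limits are $S(\theta)$ and
$r(\theta)$.

Almost surely, this holds for all rational $\theta>\theta_0$ at once. By
$R'=-R^2$ and Corollary~\ref{cor:edge}, the first two derivatives of $S_d$ and
$r_d$ are $O(1)$, uniformly on compact subsets of $(\theta_0,\infty)$. The
Arzel\`a--Ascoli theorem gives the stated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
The matrix $S$ is diagonal, and $S'\succeq I_\ell$ because
$S_d'\succeq I_\ell$. By \eqref{eq:star},
\begin{equation}\label{eq:signs}
 S_{jj}(\theta_k)=\frac{\lambda_k^*}{\delta}
 \Bigl(1-\frac{\alpha_j}{\alpha_k}\Bigr).
\end{equation}
This is negative for $j<k$, zero for $j=k$, and positive for $j>k$. For small
$\eta>0$, the matrices $S(\theta_k-\eta)$ and $S(\theta_k+\eta)$ are therefore
nonsingular, with $k$ and $k-1$ negative eigenvalues respectively. Eventually
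the same is true of $S_d$, and $\lambda_1(P)<\theta_k-\eta$. By
\eqref{eq:inertia}, the interval $(\theta_k-\eta,\theta_k+\eta]$ then contains
exactly one eigenvalue of $D$, counted with multiplicity, namely $\lambda_k(D)$.
\end{proof}

\section{Joint distribution via rotational invariance}\label{app:joint}

\subsection{From inner products to empirical distributions}

\begin{lemma}\label{lem:rotation}
Fix $m$, and let $U=U_d\in\R^{d\times m}$ be random, with rows $u_i^\top$ and
with columns of norm at most one. Suppose that $OU$ has the law of $U$ for every
orthogonal $O$, and that $U^\top U\to\Sigma$ for a deterministic $\Sigma$. Then
almost surely, for every continuous $\Psi$ of at most quadratic growth,
\[
 \frac1d\sum_{i=1}^d\Psi(\sqrt d\,u_i)\to\E\,\Psi(\Sigma^{1/2}g),
 \qquad g\sim\cN(0,I_m).
\]
\end{lemma}

\begin{proof}
Write $U=QV$, where $Q^\top Q=I_m$ and $V=(U^\top U)^{1/2}$. Multiplication by
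an independent Haar orthogonal matrix preserves the law of $U$, and makes $Q$
uniform and independent of $V$. So $U$ has the law of
$\tilde U=\Gamma(\Gamma^\top\Gamma)^{-1/2}V$, where $\Gamma\in\R^{d\times m}$ is
standard Gaussian and independent of $V$.

First let $\Psi$ be bounded and $1$-Lipschitz, and set
\[
 \Delta(U)=\frac1d\sum_i\Psi(\sqrt d\,u_i)-\E_g\Psi(Vg).
\]
In $\Delta(\tilde U)$, replace the rows of $\sqrt d\,\tilde U$ by those of
$\Gamma V$. The error is at most
\[
 \|\tilde U-\Gamma V/\sqrt d\|_F
 =\bigl\|\bigl(I_m-(\Gamma^\top\Gamma/d)^{1/2}\bigr)V\bigr\|_F
 \le\sqrt m\,\|I_m-\Gamma^\top\Gamma/d\| ,
\]
which has fourth moment $O(d^{-2})$. Given $V$, what remains is an average of
$d$ bounded centered i.i.d.\ variables. Hence
$\E[\Delta(U)^4]=\E[\Delta(\tilde U)^4]=O(d^{-2})$, and so $\Delta(U)\to0$.
Since $V\to\Sigma^{1/2}$, the claim holds for this $\Psi$.

Countably many such functions determine weak convergence. Thus, almost surely,
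the empirical law of the $\sqrt d\,u_i$ converges weakly to $\cN(0,\Sigma)$. Its
second moment $\tr(U^\top U)$ converges to $\tr\Sigma$. So $\|x\|^2$ is
uniformly integrable under these laws, and the convergence extends to all the
stated $\Psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We compute the inner products in the basis of Section~\ref{sec:outline}.

\paragraph{Linear estimator.}
Let $\beta_d=\E[G\cL(Y)]/\sigma_d$, which is $O(1)$ by Lemma~\ref{lem:avg}. By
\eqref{eq:avg1}, $H^\top L/n=\beta_d\alpha+o(1)$. Given $\cG$ and $\sigma_d>0$,
the vector $B^\top L/n$ has law $\cN(0,I_p/n)$, so its squared norm tends to
$1/\delta$. From \eqref{eq:blocks},
\begin{equation}\label{eq:linear}
 \frac{\|\hat x^{\lin}\|^2}{\sigma_d^2}
 =\beta_d^2\|\alpha\|^2+\frac1\delta+o(1),\qquad
 \frac{\langle\hat x^{\lin},x_j^*\rangle}{\|\hat x^{\lin}\|}
 =\frac{\beta_d\alpha_j}{(\beta_d^2\|\alpha\|^2+1/\delta)^{1/2}}+o(1).
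\end{equation}
Now use \eqref{eq:slln}. The second quantity tends to $\rho_j^{\lin}$. The ratio
$\|\hat x^{\lin}\|/\sigma_d$ tends to a number $\nu\in(0,\infty)$ with
$\sigma\nu=n^{\lin}$.

\paragraph{Spectral estimators.}
Fix $k\in\cK$, and write $v=x_k^{\spec}/\sqrt d=(\xi,w)$. By
Theorem~\ref{thm:eig} and Corollary~\ref{cor:edge}, the identities
\eqref{eq:three} eventually hold at $\theta=\lambda_k(D)$, and
$\lambda_k(D)\to\theta_k$. We pass to the limit in each of them, using
Lemma~\ref{lem:limits}.

The first identity gives $S(\theta_k)\xi\to0$. By \eqref{eq:signs},
$\xi_j\to0$ for $j\ne k$. The second then gives
$\xi_k^2\to1/S_{kk}'(\theta_k)$. By \eqref{eq:deriv} and the chain rule,
\[
 S_{kk}'(\theta_k)
 =\frac{\frac1\delta+\alpha_k\E[F_{\lambda_k^*}^2(G^2-1)]}{\psi'(\lambda_k^*)}
 =(\rho_k^{\spec})^{-2}.
\]
Since $\langle v,x_j^*\rangle=\langle\xi,c_j\rangle=\xi_j+o(1)$, the choice of
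sign yields
\begin{equation}\label{eq:overlap}
 \xi\to\rho_k^{\spec}e_k,\qquad
 \langle v,x_j^*\rangle\to\rho_k^{\spec}\,\mathbf 1\{j=k\}.
\end{equation}
The third identity now gives
\begin{equation}\label{eq:cross}
 \frac{\langle v,\hat x^{\lin}\rangle}{\|\hat x^{\lin}\|}
 \to\frac{\rho_k^{\spec}\,e_k^\top r(\theta_k)}{\nu}
 =\rho_k^{\lin}\rho_k^{\spec}
 +\frac{\alpha_k\rho_k^{\spec}}{n^{\lin}}\,
 \E\bigl[G\cL(Y)F_{\lambda_k^*}\bigr].
\end{equation}

\paragraph{Conclusion.}
Return to the original coordinates, and let $U$ have the columns
$(x_j^*)_{j\in[\ell]}$, $x^{\lin}/\sqrt d$ and
$(x_k^{\spec}/\sqrt d)_{k\in\cK}$. Set $U=0$ if $\hat x^{\lin}=0$, or if for
some $k\in\cK$ the eigenvalue $\lambda_k(D)$ is multiple or
$\langle v_k(D),x_k^*\rangle=0$. By the above, eventually none of these occurs.

The signals are asymptotically orthonormal, and the eigenvectors are
orthonormal. Together with \eqref{eq:linear}, \eqref{eq:overlap} and
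\eqref{eq:cross}, this shows that $U^\top U$ converges to the covariance matrix
of the Gaussian vector in \eqref{eq:main}. The covariance prescribed for the
$W$'s is the Schur complement of $I_\ell$ in this limit, so it is indeed
positive semidefinite.

For orthogonal $O$, the substitution $(A,X^*)\mapsto(AO^\top,OX^*)$ preserves
the law of the model and leaves $y$ unchanged. It maps $\hat x^{\lin}$ to
$O\hat x^{\lin}$ and $D$ to $ODO^\top$, and hence $U$ to $OU$.
Lemma~\ref{lem:rotation} now gives \eqref{eq:main}. \qed

\section{Auxiliary lemmas}\label{app:aux}

\begin{lemma}[Gordon {\cite[Theorem~1.1]{G85}}]\label{lem:gordon}
Let $I,J$ be compact metric spaces, let $\mathsf X,\mathsf Y$ be centered
Gaussian processes on $I\times J$ with continuous paths, and let
$f:I\times J\to\R$ be continuous. Suppose that
$\E[\mathsf X_{a,b}\mathsf X_{a',b'}]\ge\E[\mathsf Y_{a,b}\mathsf Y_{a',b'}]$
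for all indices, with equality when $a=a'$. Then, for every $x\in\R$,
\[
 \Prob\Bigl(\min_{a}\max_{b}\,(\mathsf X_{a,b}+f(a,b))\le x\Bigr)
 \le\Prob\Bigl(\min_{a}\max_{b}\,(\mathsf Y_{a,b}+f(a,b))\le x\Bigr).
\]
\end{lemma}

The statement in \cite{G85} is for finite index sets. The compact case follows
by taking finer and finer nets, since stochastic domination is preserved under
weak limits.

\begin{lemma}[Hanson--Wright {\cite[Theorem~1.1]{RV}}]\label{lem:hw}
There is an absolute constant $c>0$ with the following property. Let $\omega$
have i.i.d.\ standard Gaussian entries or i.i.d.\ uniform signs, and let $M$ be
a real square matrix independent of $\omega$. Then
\[
 \Prob\bigl(|\omega^\top M\omega-\tr M|>t\|M\|_F\bigr)\le2e^{-ct},
 \qquad t\ge1 .
\]
\end{lemma}

We always take $t=\log^2n$. The failure probabilities are then summable in $d$,
even after a union bound over $n+1$ quadratic forms.

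\begin{lemma}[Sample averages]\label{lem:avg}
The following hold in every joint realization, with or without
\eqref{eq:slln}. For each bounded measurable $f:\R\to\R$,
\begin{align}
 \frac1n\sum_if(y_i)&\to\E[f(Y)],\label{eq:avg0}\\
 \frac1n\sum_if(y_i)h_ih_i^\top
 &\to\E[f(Y)]\,I_\ell+\E[f(Y)(G^2-1)]\diag(\alpha),\label{eq:avg2}\\
 \frac1n\sum_if(y_i)L_ih_i
 &=\sigma_d^{-1}\,\E[G\cL(Y)f(Y)]\,\alpha+o(1).\label{eq:avg1}
\end{align}
Moreover, $\liminf\sigma_d\ge\sigma$, the empirical law of the $z_i$ converges
weakly to the law of $Z$, and $\max_iz_i\to\tau$.
\end{lemma}

\begin{proof}
Given $X^*$, the pairs $(y_i,h_i)$ are i.i.d. Given also $\upsilon_i=j$, we can
write $h_i=Gc_j+h^\perp$ and $y_i=q(G,\varepsilon_i)$, where $G\sim\cN(0,1)$,
$h^\perp\sim\cN(0,I_\ell-c_jc_j^\top)$ and $\varepsilon_i$ are independent.
Therefore
\begin{align*}
 \E[f(y_i)h_i\mid X^*]&=\E[Gf(Y)]\sum_j\alpha_jc_j,\\
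 \E[f(y_i)h_ih_i^\top\mid X^*]
 &=\E[f(Y)]\,I_\ell+\E[f(Y)(G^2-1)]\sum_j\alpha_jc_jc_j^\top .
\end{align*}
The averages of $f(y_i)$, $f(y_i)h_i$ and $f(y_i)h_ih_i^\top$ differ from their
conditional means by terms with fourth moment $O(n^{-2})$, which is summable in
$d$. As $c_j\to e_j$, we get \eqref{eq:avg0}, \eqref{eq:avg2} and
\begin{equation}\label{eq:avgb}
 \frac1n\sum_if(y_i)h_i\to\E[Gf(Y)]\,\alpha .
\end{equation}
The last three assertions of the lemma follow from \eqref{eq:avg0}, applied to
countably many $f$. For the one on $\sigma_d$, take $f=\min\{\cL^2,M\}$ with
$M\in\mathbb N$.

For \eqref{eq:avg1}, fix $M\in\mathbb N$. By \eqref{eq:avgb} and
$\sigma_d^{-1}=O(1)$, the terms with $|\cL(y_i)|\le M$ contribute
\[
 \sigma_d^{-1}\,\E\bigl[G\cL(Y)f(Y)\mathbf 1\{|\cL(Y)|\le M\}\bigr]\,\alpha
 +o(1).
\]
By the Cauchy--Schwarz inequality, $\|L\|^2\le n$ and \eqref{eq:avg2}, the
contribution of the other terms has norm at most
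\[
 \|f\|_\infty\Bigl(\frac1n\sum_i\|h_i\|^2\,
 \mathbf 1\{|\cL(y_i)|>M\}\Bigr)^{1/2}
 \to\|f\|_\infty\,
 \E\bigl[(\ell-1+G^2)\mathbf 1\{|\cL(Y)|>M\}\bigr]^{1/2}.
\]
Letting $M\to\infty$ and using $\E|G\cL(Y)|<\infty$ proves \eqref{eq:avg1}.
\end{proof}

\end{document}
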